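\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\M}{\mathfrak M}
\newcommand{\La}{\mathfrak L}
\newcommand{\Zl}{\widetilde{\mathfrak Z}}
\newcommand{\B}{\mathcal B}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
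\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vin}{\operatorname{in}}
\newcommand{\vout}{\operatorname{out}}

\begin{document}
\title[Quiver varieties and Kostant's conjecture]
{Quiver varieties and Kostant's conjecture\\ for affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kostant's conjecture predicts that $V(\nu)$ occurs in
$V(\rho)\otimes V(\rho)$ for every dominant weight $\nu\le 2\rho$.
We study it for Kac-Moody Lie algebras, and obtain the following.
(1) For an untwisted affine Lie algebra, the conjecture is equivalent to
the conjecture for its finite dimensional Levi subalgebras. Hence it is
true in types $A^{(1)}$, $D^{(1)}$, $E^{(1)}$, $G^{(1)}$. Only type
$A^{(1)}$ was known before.
(2) In type $A^{(1)}$, we determine the components of
$V(\lambda)\otimes V(n\rho)$ whenever $\lambda-n\rho$ is dominant.
(3) The conjecture is false if the Cartan matrix has an entry $\le -4$.
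For symmetric Cartan matrices of rank $2$ this is the only obstruction.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\g$ be a symmetrizable Kac-Moody Lie algebra, and let $V(\lambda)$
be the simple module with a dominant highest weight $\lambda$. Let $\rho$
be the sum of the fundamental weights. If $V(\nu)$ occurs in
$V(\rho)\otimes V(\rho)$, then $\nu\le 2\rho$, that is, $2\rho-\nu$ is a
sum of simple roots. Kostant conjectured the converse when $\g$ is finite
dimensional. The following results are known.
\begin{enumerate}
\item In finite type, the conjecture is true for $A_\ell$
(Berenstein-Zelevinsky \cite{BZ}). It is true in every finite type after
all three weights are multiplied by a saturation factor, and it has been
checked by computer in the exceptional types
(Chiriv\`\i-Kumar-Maffei \cite{CKM}). The recent saturation theorem for
$\operatorname{Spin}(2\ell)$ \cite{OAI} therefore gives type $D_\ell$.
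\item For untwisted affine Lie algebras, it is true up to a saturation
factor, and it is true as it stands for $A_\ell^{(1)}$
(Jeralds-Kumar \cite{JK}).
\end{enumerate}
More recently, Biswal-Polo \cite{BP} constructed families of components
of $V(\rho)\otimes V(\rho)$ for general $\g$. Biswal-Jeralds \cite{BJ}
studied $V(m\rho)\otimes V(n\rho)$, and left the case of $A_\ell^{(1)}$
with general $\ell$ as a further problem.

The purpose of this article is to remove the saturation factor in (2),
and to see how far the conjecture extends. We prove:
\begin{enumerate}
\item[(A)] The conjecture is true for an untwisted affine Lie algebra if
and only if it is true for all of its proper Levi subalgebras. In
particular it is true for $D_\ell^{(1)}$, $E_6^{(1)}$, $E_7^{(1)}$,
$E_8^{(1)}$ and $G_2^{(1)}$.
(Theorem~\ref{thm:main}, Corollary~\ref{cor:main})
\item[(B)] Suppose $\g$ is of type $A_\ell^{(1)}$ and $\lambda-n\rho$ is
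dominant. Then $V(\nu)$ occurs in $V(\lambda)\otimes V(n\rho)$ if and
only if $\nu-\lambda$ is a weight of $V(n\rho)$.
(Theorem~\ref{thm:typeA})
\item[(C)] The conjecture is false when some entry of the Cartan matrix
is $\le-4$, for example for $A_2^{(2)}$. For the graph with two vertices
and $m$ edges, it is true if and only if $m\le3$.
(Proposition~\ref{prop:counter}, Theorem~\ref{thm:rank2})
\end{enumerate}
So the problem is settled for all affine Lie algebras with symmetric
Cartan matrices. We fall short of an unconditional result for
$B_\ell^{(1)}$, $C_\ell^{(1)}$ and $F_4^{(1)}$. There (A) reduces the
problem to Kostant's original conjecture in the finite types $B$ and $C$,
which we do not prove. Twisted and indefinite types are treated only as
far as (C) says.

We use an inclusion of crystals (Proposition~\ref{prop:embed}), which in
the symmetric case can also be seen in
Nakajima's construction of tensor products
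\cite{Na-tensor} (see also Malkin \cite{Malkin}). He splits the framing
of a quiver variety into two summands, and lets $\C^*$ act on one of
them. The attracting set of a lagrangian subvariety of the fixed point
set then has the tensor product crystal as its set of irreducible
components. The inclusion corresponds to a splitting according to the {\it vertices}
of the graph. For such a splitting, a large part of the attracting set
lies inside the lagrangian subvariety which gives a single simple module.
The inclusion yields a lower bound for tensor product multiplicities in terms
of a {\it triple} tensor product for a Levi subalgebra
(Theorem~\ref{thm:levi}).

Let us explain why this is what the affine case needs. Write
$\nu=2\rho-\bv$. In type $A^{(1)}$ one can subtract a multiple of the
imaginary root $\delta$ from $\bv$ so that one coefficient vanishes, and
then one is in a Levi subalgebra. This is impossible in the other types,
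because $\delta$ has coefficients larger than $1$. We choose instead the
vertex $p$ at which $\bv$ is smallest in proportion to $\delta$. We
produce the $p$th coefficient of $\bv$ inside
$V(\Lambda_p)\otimes V(\Lambda_p)$, at the price of a small error in the
other coefficients. The two copies of $\rho-\Lambda_p$ are still unused,
and the triple tensor product absorbs the error.

Several ingredients come from earlier work. The use of the coset
Virasoro algebra \cite{GKO} to move in the direction of $\delta$ goes
back to Kac-Wakimoto \cite{KW}, and is a standard tool in
\cite{BK,Re,JK,BJ}. The components of $V(\Lambda_p)\otimes V(\Lambda_p)$
which we use are essentially root components in the sense of Kumar
\cite{Ku} and Jeralds-Kumar \cite{JK-root}. We include a direct proof of
their existence. The polytope in Lemma~\ref{lem:difference} and the
computation in Lemma~\ref{lem:horn} follow \cite{CKM,JK,BJ}. Finally,
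Proposition~\ref{prop:embed} can also be regarded as an instance of
standard monomial theory \cite{Li}.

\section{Preliminaries (I) -- algebraic part}

\subsection{Highest weight vectors}
Let $I$ be the index set of the simple roots $\alpha_k$ and the simple
coroots $h_k$ of $\g$, and let $e_k$, $f_k$ be the Chevalley generators.
We fix fundamental weights $\Lambda_k$ and put $\rho=\sum_k\Lambda_k$.
The invariant form is denoted by $(\ ,\ )$. Let
$Q^+=\sum_k\Z_{\ge0}\alpha_k$. An element of the root lattice is written
as $\bv=\sum_k v_k\alpha_k$. We denote a highest weight vector of
$V(\lambda)$ by $u_\lambda$, and the multiplicity of $V(\nu)$ in
$V(\lambda)\otimes V(\mu)$ by $c_{\lambda\mu}^\nu$. We have
\begin{equation}\label{eq:PRV}
   c_{\lambda\mu}^{\lambda+\beta}
   =\dim\bigl\{\,u\in V(\mu)_\beta \bigm|
   e_k^{\langle h_k,\lambda\rangle+1}u=0
   \text{ for all $k\in I$}\,\bigr\}.
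\end{equation}
This is the formula of \cite{PRV}. Its proof uses only complete
reducibility and the presentation of $V(\lambda)$ by the relations
$f_k^{\langle h_k,\lambda\rangle+1}u_\lambda=0$. Both hold for
symmetrizable $\g$ \cite[10.4, 10.7]{Kac}. If the right hand side is
nonzero, then $\lambda+\beta$ is automatically dominant.

Let $J\subset I$ and $Q_J=\sum_{k\in J}\Z\alpha_k$. The {\it Levi
subalgebra\/} $\g_J$ is generated by the Cartan subalgebra and by $e_k$,
$f_k$ ($k\in J$). Its simple module with highest weight $\lambda$ is
denoted by $V_J(\lambda)$. If $\lambda$ is dominant, $V_J(\lambda)$ is
the sum of the weight spaces of $V(\lambda)$ with weights in
$\lambda+Q_J$.

\begin{Definition}
We say that $\g$ has the {\it Kostant property\/} if
$c_{\rho\rho}^\nu\neq0$ for every dominant $\nu\in2\rho-Q^+$.
\end{Definition}

The Kostant property passes from $\g$ to $\g_J$. Indeed, let
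$\bv\in Q^+\cap Q_J$. If $2\rho-\bv$ is dominant for $\g_J$, it is
dominant for $\g$, and \eqref{eq:PRV} gives the same multiplicity for
$\g$ and for $\g_J$. When $J$ is of finite type, $\g_J$ has the property
if and only if each of its simple factors does.

\subsection{Crystals}
Let $\B(\lambda)$ be the crystal of $V(\lambda)$, with highest element
$b_\lambda$ \cite{Kas}. We use the tensor product for which
\[
   \varepsilon_k(b_1\otimes b_2)=
   \max\bigl(\varepsilon_k(b_1),\,
   \varepsilon_k(b_2)-\langle h_k,\wt b_1\rangle\bigr).
\]
Thus $c_{\lambda\mu}^\nu$ is the number of $b\in\B(\mu)$ of weight
$\nu-\lambda$ with $\varepsilon_k(b)\le\langle h_k,\lambda\rangle$ for
all $k$. We identify $\B(\mu'+\mu'')$ with the connected component of
$b_{\mu'}\otimes b_{\mu''}$ in $\B(\mu')\otimes\B(\mu'')$.

Let $\B_J(\lambda)\subset\B(\lambda)$ be the set of elements with weights
in $\lambda+Q_J$. It is the crystal of $V_J(\lambda)$, and
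$\varepsilon_k$ vanishes on it for $k\notin J$.

\subsection{Finite type}\label{subsec:finite}
In this subsection $\g$ is finite dimensional and semisimple, with Weyl
group $W$. We quote the following.

\begin{Theorem}[\cite{BZ,CKM,OAI}]\label{thm:finite}
The simple Lie algebras of types $A$, $D$, $E$, $F$, $G$ have the Kostant
property.
\end{Theorem}

Type $A$ is in \cite{BZ}, and the exceptional types are the computer
verification reported in \cite{CKM}. For type $D$, one combines two
results. By \cite{CKM}, for each dominant $\nu\le2\rho$ there is $N\ge1$
with $V(N\nu)\subset V(N\rho)\otimes V(N\rho)$. By \cite{OAI}, if three
dominant weights of $\operatorname{Spin}(2\ell)$ have their sum in the
root lattice, and their multiples by some $N\ge1$ admit a nonzero tensor
invariant, then so do the weights themselves.

Let $\mathcal D$ be the set of {\it real\/} dominant weights $\xi$ such
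that $2\rho-\xi\in\sum_k\R_{\ge0}\alpha_k$. We recall that a dominant
weight is a nonnegative real combination of simple roots. Hence
$\mathcal D$ is a convex polytope, and
\begin{equation}\label{eq:box}
   0\le\langle h_k,\xi\rangle\le2\quad\text{for all $k$}
   \quad\Longrightarrow\quad \xi\in\mathcal D.
\end{equation}

\begin{Lemma}\label{lem:difference}
If $\xi,\xi'\in\mathcal D$, then $\xi-\xi'$ lies in the convex hull
$\conv(W\cdot2\rho)$.
\end{Lemma}

\begin{proof}
Write $2\rho-\xi=\sum_k c_k\alpha_k$. Then $\mathcal D$ is defined by the
inequalities $c_k\ge0$ and $\langle h_k,\xi\rangle\ge0$ ($k\in I$). For a
fixed $k$ these two cannot both be equalities, since $c_k=0$ implies
$\langle h_k,\xi\rangle\ge2$. At a vertex there are at least $\#I$
equalities. Hence for each vertex $\xi$ there is $J\subset I$ such that
$\langle h_k,\xi\rangle=0$ for $k\in J$ and $c_k=0$ for $k\notin J$.
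This says that $2\rho-\xi$ is the sum of the positive roots of $\g_J$.
Equivalently $\xi=\rho+w_J\rho$, where $w_J$ is the longest element of
the Weyl group of $\g_J$.

Therefore $\mathcal D-\rho\subset\conv(W\rho)$. As $-\rho\in W\rho$, the
set $\conv(W\rho)$ is stable under $-1$. The assertion follows by writing
$\xi-\xi'=(\xi-\rho)-(\xi'-\rho)$.
\end{proof}

\begin{Lemma}\label{lem:absorb}
Suppose that $\g$ has the Kostant property. Let $\xi$, $\xi'$ be dominant
integral weights such that $\xi-\xi'$ lies in the root lattice and in
$\conv(W\cdot2\rho)$. Then $V(\xi)$ occurs in
$V(\xi')\otimes V(\rho)\otimes V(\rho)$.
\end{Lemma}

\begin{proof}
Let $\kappa$ be the dominant weight in the $W$-orbit of $\xi-\xi'$. The
assumptions give $2\rho-\kappa\in Q^+$. So $V(\kappa)$ occurs in
$V(\rho)\otimes V(\rho)$. Let $u\in V(\kappa)$ be an extremal vector of
weight $\xi-\xi'$. It is killed by $e_k^{s+1}$, where
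\[
   s=\max(0,\langle h_k,\xi'-\xi\rangle)\le\langle h_k,\xi'\rangle.
\]
Hence $V(\xi)$ occurs in $V(\xi')\otimes V(\kappa)$ by \eqref{eq:PRV}.
\end{proof}

\subsection{The coset Virasoro algebra}\label{subsec:vir}
In this subsection $\g$ is an untwisted affine Lie algebra with
$I=\{0,1,\dots,\ell\}$. Let $\mathring\g$ be the simple Lie algebra with
simple roots $\alpha_1,\dots,\alpha_\ell$. Let
$\delta=\sum_k a_k\alpha_k$ be the minimal positive imaginary root. Then
$a_0=1$, and $\delta-\alpha_0$ is the highest root of $\mathring\g$.

Let $\lambda$, $\mu$ be dominant weights of positive levels. Let $l$ be
the level of $\lambda+\mu$, and $h^\vee$ the dual Coxeter number. Let
$L_q$ ($q\in\Z$) be the sum of the Sugawara operators of the two factors
of $V(\lambda)\otimes V(\mu)$, minus the Sugawara operator of the
diagonal action. We use the following facts (\cite{GKO},
\cite[Lecture~10]{KR}).
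\begin{enumerate}
\item[(a)] The $L_q$ commute with $[\g,\g]$, and $L_q$ raises weights by
$q\delta$. They satisfy the Virasoro relations with a central charge
$c>0$.
\item[(b)] There is a positive definite hermitian form for which $L_{-q}$
is the adjoint of $L_q$.
\item[(c)] On the isotypic component of $V(\nu)$, the operator $L_0$ is
the scalar
\[
   \Delta(\nu)=C-\frac{(\nu,\nu+2\rho)}{2(l+h^\vee)},
\]
where $C$ depends only on $\lambda$ and $\mu$.
\end{enumerate}

\begin{Lemma}\label{lem:vir}
Suppose $c_{\lambda\mu}^\nu\neq0$, and let $q\ge1$. Then
$c_{\lambda\mu}^{\nu-q\delta}\neq0$ in each of the following cases:
\begin{enumerate}
\item $q\ge2$, or $\nu\neq\lambda+\mu$.
\item There is a positive root $\alpha$ of $\mathring\g$ with
$(\mu,\alpha)>0$ and $(\lambda,\delta-\alpha)>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $u$ be a highest weight vector of weight $\nu$. By (a), it suffices
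to show $L_{-q}u\neq0$. By (a) and (b) we have
\[
   \|L_{-q}u\|^2=\|L_qu\|^2+
   \Bigl(2q\Delta(\nu)+\frac{c}{12}(q^3-q)\Bigr)\|u\|^2 .
\]
We first apply this to $u_\lambda\otimes u_\mu$, which is killed by
$L_1$. We get $\Delta(\lambda+\mu)\ge0$. By (c),
\[
   \Delta(\nu)-\Delta(\lambda+\mu)
   =\frac{(\lambda+\mu-\nu,\ \lambda+\mu+\nu+2\rho)}{2(l+h^\vee)},
\]
and this is positive if $\nu\neq\lambda+\mu$. This proves (1).

For (2) we may now assume $q=1$ and $u=u_\lambda\otimes u_\mu$. Consider
the component of $L_{-1}u$ in
$V(\lambda)_{\lambda-\delta+\alpha}\otimes V(\mu)_{\mu-\alpha}$. A term
of $L_{-1}$ which acts on only one factor does not contribute to it. The
other terms come from the diagonal Sugawara operator. They give a nonzero
multiple of
\[
   f_{\delta-\alpha}u_\lambda\otimes f_\alpha u_\mu,
\]
where $f_\gamma$ denotes a root vector for $-\gamma$. Both factors are
nonzero by the assumption.
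\end{proof}

\section{Preliminaries (II) -- geometric part}

In this section the Cartan matrix is symmetric. We regard $I$ as the set
of vertices of a graph in which $k\neq l$ are joined by
$-\langle h_k,\alpha_l\rangle$ edges.

\subsection{Quiver varieties}
Let $H$ be the set of oriented edges. For $h\in H$, let $\vout(h)$,
$\vin(h)$ be its source and target, and $\overline h$ the opposite edge.
Fix $\epsilon\colon H\to\{\pm1\}$ with
$\epsilon(\overline h)=-\epsilon(h)$. For $\bv\in Q^+$ and a dominant
weight $\bw$, take $I$-graded vector spaces $V$, $W$ with $\dim V_k=v_k$
and $\dim W_k=\langle h_k,\bw\rangle$. We consider linear maps
\[
   B_h\colon V_{\vout(h)}\to V_{\vin(h)},\qquad
   i_k\colon W_k\to V_k,\qquad j_k\colon V_k\to W_k
\]
satisfying $\sum_{\vin(h)=k}\epsilon(h)B_hB_{\overline h}+i_kj_k=0$ for
all $k$. Such a triple $(B,i,j)$ is {\it stable\/} if $\Ker j$ contains
no nonzero $B$-invariant graded subspace. The quiver variety
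$\M(\bv,\bw)$ is the set of stable triples modulo
$\prod_k\operatorname{GL}(V_k)$.

The lagrangian subvariety $\La(\bv,\bw)$ consists of the points for which
$i=0$ and $B$ is nilpotent \cite[\S5]{Na-quiver}. We put
$\M(\bw)=\bigsqcup_\bv\M(\bv,\bw)$ and
$\La(\bw)=\bigsqcup_\bv\La(\bv,\bw)$. Let
\[
   \tau_k=\sum_{\vin(h)=k}\epsilon(h)B_h+i_k\colon
   \bigoplus_{\vin(h)=k}V_{\vout(h)}\oplus W_k\longrightarrow V_k .
\]
The set $\Irr\La(\bw)$ of irreducible components is a crystal isomorphic
to $\B(\bw)$ (\cite{Saito}, \cite[\S4]{Na-tensor}). A component $X$ of
$\La(\bv,\bw)$ has weight $\bw-\bv$, and $\varepsilon_k(X)$ is the
generic value of $\dim V_k/\Ima\tau_k$ on $X$. The generic value is the
minimal one. Therefore we have:

\begin{Lemma}\label{lem:point}
Let $\lambda$, $\mu$ be dominant weights. If $\La(\bv,\mu)$ has a point
with $\dim V_k/\Ima\tau_k\le\langle h_k,\lambda\rangle$ for all $k$, then
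$c_{\lambda\mu}^{\lambda+\mu-\bv}\neq0$.
\end{Lemma}

\subsection{Attracting sets}\label{subsec:attract}
Let $\bw=\bw^1+\bw^2$ with $\bw^1$, $\bw^2$ dominant, and accordingly
$W=W^1\oplus W^2$. Let $t\in\C^*$ act by $1$ on $W^1$ and by $t$ on
$W^2$. The fixed point set in $\M(\bw)$ is $\M(\bw^1)\times\M(\bw^2)$.
Let $\Zl(\bv^1,\bv^2)$ be the set of points whose limit for $t\to0$
exists and lies in $\La(\bv^1,\bw^1)\times\La(\bv^2,\bw^2)$. Let $\Zl$ be
the union of these sets. The following are proved in
\cite[\S\S3, 4]{Na-tensor}.
\begin{enumerate}
\item[(a)] $\Zl(\bv^1,\bv^2)$ is a vector bundle over
$\La(\bv^1,\bw^1)\times\La(\bv^2,\bw^2)$. Each of its points is
represented by a block triangular triple $(B,i,j)$ on $V^1\oplus V^2$,
$W^1\oplus W^2$. The diagonal blocks represent the limit. The
off-diagonal blocks of $B$, $i$, $j$ are maps $V^1\to V^2$, $W^1\to V^2$,
$V^1\to W^2$ respectively.
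\item[(b)] Send $X^1\otimes X^2$ to the closure of the inverse image of
$X^1\times X^2$. This defines an isomorphism of crystals
$\Irr\La(\bw^1)\otimes\Irr\La(\bw^2)\cong\Irr\Zl$.
\item[(c)] $\La(\bw)$ is a union of irreducible components of $\Zl$.
Under (b), these components form the subcrystal
$\B(\bw)\subset\B(\bw^1)\otimes\B(\bw^2)$.
\end{enumerate}

\section{Attracting sets and Levi subalgebras}

Let $\g$ be symmetrizable and let $J\subset I$. We say that a weight
$\mu'$ is {\it orthogonal to $J$\/} if $\langle h_k,\mu'\rangle=0$ for
all $k\in J$.

\begin{Proposition}\label{prop:embed}
Let $\mu'$, $\mu''$ be dominant weights such that $\mu'$ is orthogonal to
$J$. Then the subset $\B(\mu')\otimes\B_J(\mu'')$ of
$\B(\mu')\otimes\B(\mu'')$ is contained in $\B(\mu'+\mu'')$.
\end{Proposition}

\begin{proof}
Suppose first that the Cartan matrix is symmetric. We apply
\S\ref{subsec:attract} to $\bw^1=\mu'$, $\bw^2=\mu''$. By (b) and (c), it
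is enough to show that
\[
   \Zl(\bv^1,\bv^2)\subset\La(\mu'+\mu'')
   \qquad\text{whenever $\bv^2\in Q_J$}.
\]
Represent a point of the left hand side as in (a). The diagonal blocks of
$B$ are nilpotent, so $B$ is nilpotent. The diagonal blocks of $i$
vanish. The remaining block of $i$ is a graded map $W^1\to V^2$. It also
vanishes, because $W^1_k=0$ for $k\in J$ and $V^2_k=0$ for $k\notin J$.
Hence the point lies in $\La(\mu'+\mu'')$.

The statement can be verified on the crystal side as well, and that
argument covers every symmetrizable $\g$. The set
$\B(\mu')\otimes\B_J(\mu'')$, together with $0$, is stable under all
$\widetilde e_k$. So each of its elements is connected to a highest
element $b_{\mu'}\otimes b''$ with $b''\in\B_J(\mu'')$. For $k\in J$ we
have $\varepsilon_k(b'')\le\langle h_k,\mu'\rangle=0$. Hence
$b''=b_{\mu''}$.
\end{proof}

\begin{Theorem}\label{thm:levi}
Let $\lambda=\lambda'+\lambda''$ and $\mu=\mu'+\mu''$ be sums of dominant
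weights such that $\lambda'$ and $\mu'$ are orthogonal to $J$. Then
\[
   c_{\lambda\mu}^\nu\ \ge\ \sum_{\nu'}c_{\lambda'\mu'}^{\nu'}\,
   \bigl[V_J(\nu')\otimes V_J(\lambda'')\otimes V_J(\mu''):V_J(\nu)\bigr].
\]
\end{Theorem}

\begin{proof}
Let $b'\in\B(\mu')$ be such that $b_\lambda\otimes b'$ is a highest
element, and let $\kappa$ be the weight of $b_\lambda\otimes b'$. Let
$b''\in\B_J(\mu'')$ satisfy
$\varepsilon_k(b'')\le\langle h_k,\kappa\rangle$ for $k\in J$. The same
inequality holds for $k\notin J$, as $\varepsilon_k(b'')=0$. Hence
$b_\lambda\otimes b'\otimes b''$ is a highest element. It belongs to
$\B(\lambda)\otimes\B(\mu)$ by Proposition~\ref{prop:embed}. Counting
these elements, we get
\begin{equation}\label{eq:onesided}
   c_{\lambda\mu}^\nu\ge\sum_\kappa c_{\lambda\mu'}^\kappa\,
   \bigl[V_J(\kappa)\otimes V_J(\mu''):V_J(\nu)\bigr],
\end{equation}
where $\kappa$ runs over dominant weights.

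Now $c_{\lambda\mu'}^\kappa=c_{\mu'\lambda}^\kappa$. So we can apply
\eqref{eq:onesided} again, this time to the decomposition of $\lambda$:
\[
   c_{\lambda\mu'}^\kappa\ge\sum_{\nu'}c_{\lambda'\mu'}^{\nu'}\,
   \bigl[V_J(\nu')\otimes V_J(\lambda''):V_J(\kappa)\bigr].
\]
If $V_J(\kappa)$ occurs in $V_J(\nu')\otimes V_J(\lambda'')$, then
$\nu'+\lambda''-\kappa\in Q^+\cap Q_J$, so $\kappa$ is dominant for $\g$.
Thus all such $\kappa$ are present in \eqref{eq:onesided}. Substituting
the second inequality into the first, we obtain the assertion.
\end{proof}

The point is that $V_J(\nu')$ enters as a full tensor factor.
Multiplication of highest weight vectors would only add $\nu'$ to the
highest weights of $V_J(\lambda'')\otimes V_J(\mu'')$.

\section{The square of a fundamental representation}

In this section and the next, $\g$ is untwisted affine. We keep the
notation of \S\ref{subsec:vir}. Fix $p\in I$ and put $J=I\setminus\{p\}$.

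\begin{Lemma}\label{lem:root}
For $1\le r<a_p$, there is a positive root $\beta$ of $\mathring\g$ whose
coefficient of $\alpha_p$ is $r$, and such that $V(2\Lambda_p-\beta)$
occurs in $V(\Lambda_p)\otimes V(\Lambda_p)$.
\end{Lemma}

\begin{proof}
As $a_p\ge2$, we have $p\neq0$, and $a_p$ is the coefficient of
$\alpha_p$ in the highest root of $\mathring\g$. The highest root is
reached from a simple root by adding simple roots one at a time, through
roots. Hence $\mathring\g$ has a root with coefficient $r$. Let $\beta$
be such a root of minimal height, and put $u=f_\beta u_{\Lambda_p}$. We
have $u\neq0$, since $(\Lambda_p,\beta)>0$. By \eqref{eq:PRV} it is
enough to show that $e_ku=0$ for $k\in J$ and that $e_p^2u=0$.

Let $k\in J$. Then $\beta-\alpha_k$ is neither $0$ nor a root. This
follows from the minimality if $k\neq0$, and from the signs of the
coefficients if $k=0$. Hence $e_ku=[e_k,f_\beta]u_{\Lambda_p}=0$.

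Next we have $e_p^2u=yu_{\Lambda_p}$, where $y=(\ad e_p)^2f_\beta$ has
weight $2\alpha_p-\beta\neq0$. If $r=1$, then $y$ lies in the sum of the
positive root spaces. If $r=2$, it lies in $[\g_J,\g_J]$. In both cases
$y$ kills $u_{\Lambda_p}$.

Suppose $r\ge3$. We show that $\beta-2\alpha_p$ is not a root, so that
$y=0$. Since $a_p\ge4$, the type of $\mathring\g$ is $E$ or $F_4$. In
type $E$ the $\alpha_p$-string through $\beta$ has at most two elements.
In type $F_4$ we have $r=3$, and $\alpha_p$ is short. The coefficient of
a short simple root in a long root is even, so $\beta$ is short. But the
two ends of a string with three elements are long.
\end{proof}

\begin{Proposition}\label{prop:square}
For each $d\ge0$, there is $\bv'\in Q^+$ with $v'_p=d$ such that
$\nu'=2\Lambda_p-\bv'$ has the following properties.
\begin{enumerate}
\item $V(\nu')$ occurs in $V(\Lambda_p)\otimes V(\Lambda_p)$.
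\item $0\le\langle h_k,\nu'\rangle\le2$ for $k\in J$, with one exception.
If $\mathring\g$ is of type $G_2$, $\alpha_p$ is its long simple root and
$\alpha_k$ is its short simple root, the value may be $3$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Write $d=qa_p+r$ with $0\le r<a_p$. We distinguish three cases.

If $r\ge1$, take $\beta$ as in Lemma~\ref{lem:root} and put
$\bv'=\beta+q\delta$. Then (1) follows from that lemma and
Lemma~\ref{lem:vir}(1).

If $r=0$ and $(q,a_p)\neq(1,1)$, put $\bv'=q\delta$. Then (1) is trivial
for $q=0$, and follows from Lemma~\ref{lem:vir}(1) for $q\ge2$. For $q=1$
we have $a_p\ge2$, and Lemma~\ref{lem:vir}(2) applies with
$\alpha=\alpha_p$.

If $d=a_p=1$, put $\bv'=\alpha_p$. Then (1) follows from \eqref{eq:PRV},
applied to $f_pu_{\Lambda_p}$.

In all cases $\nu'$ is dominant, and for $k\in J$ the number
$\langle h_k,\nu'\rangle=-\langle h_k,\bv'\rangle$ is $0$ or the negative
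of a Cartan integer of $\mathring\g$. It can exceed $2$ only when
$\mathring\g$ is of type $G_2$ and $\alpha_k$ is short, and then it is
$3$. In type $G_2$ with $p=0$, the weight $\bv'$ is $q\delta$ or
$\alpha_0$, and both are orthogonal to the short simple root. This
leaves only the stated exception.
\end{proof}

\section{Kostant's conjecture in the affine case}

\begin{Theorem}\label{thm:main}
An untwisted affine Lie algebra $\g$ has the Kostant property if and only
if $\g_J$ has the Kostant property for every $J\subsetneq I$.
\end{Theorem}

\begin{proof}
We have already seen that the property passes to Levi subalgebras.
Conversely, assume it for all $J\subsetneq I$, and let $\nu=2\rho-\bv$ be
dominant with $\bv\in Q^+$.

Choose $p\in I$ for which $v_p/a_p$ is minimal, and put
$J=I\setminus\{p\}$. The semisimple Lie algebra $[\g_J,\g_J]$ is finite
dimensional. We denote the restriction of a weight $\xi$ to its Cartan
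subalgebra by $\overline\xi$. Then $\overline\rho$ is half the sum of its
positive roots. Let $W_J$ be its Weyl group and $\mathcal D$ its polytope
from \S\ref{subsec:finite}. Since $\overline\delta=0$, we have
\[
   2\overline\rho-\overline\nu
   =\overline{\bv-\frac{v_p}{a_p}\delta}
   =\sum_{k\in J}\Bigl(v_k-\frac{v_p}{a_p}a_k\Bigr)\overline\alpha_k .
\]
The coefficients are nonnegative by the choice of $p$. Hence
$\overline\nu\in\mathcal D$.

Take $\nu'=2\Lambda_p-\bv'$ as in Proposition~\ref{prop:square} with
$d=v_p$. Then
\begin{equation}\label{eq:lattice}
   \nu-\nu'-2(\rho-\Lambda_p)=\bv'-\bv\in Q_J .
\end{equation}
In particular $\overline\nu-\overline{\nu'}$ lies in the root lattice of
$[\g_J,\g_J]$. We claim that
\begin{equation}\label{eq:claim}
   \overline\nu-\overline{\nu'}\in\conv(W_J\cdot2\overline\rho).
\end{equation}
Apart from the exception in Proposition~\ref{prop:square}(2), we have
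$\overline{\nu'}\in\mathcal D$ by \eqref{eq:box}. Then \eqref{eq:claim}
follows from Lemma~\ref{lem:difference}.

In the exceptional case $J$ is of type $A_1\times A_1$. The condition
$\overline\nu\in\mathcal D$ means that $0\le\langle h_k,\nu\rangle\le2$
for both $k\in J$. The number $\langle h_k,\nu-\nu'\rangle$ is even, and
lies between $-3$ and $2$. Hence it lies between $-2$ and $2$, which is
\eqref{eq:claim}.

By Lemma~\ref{lem:absorb}, the $[\g_J,\g_J]$-module
\[
   V_J(\nu')\otimes V_J(\rho-\Lambda_p)\otimes V_J(\rho-\Lambda_p)
\]
has a component with highest weight $\overline\nu$. All weights of this
tensor product lie in $\nu+Q_J$ by \eqref{eq:lattice}, and the
restriction map is injective on $Q_J$. So this component is $V_J(\nu)$.

Now apply Theorem~\ref{thm:levi} with $\lambda'=\mu'=\Lambda_p$ and
$\lambda''=\mu''=\rho-\Lambda_p$. Since
$c_{\Lambda_p\Lambda_p}^{\nu'}\neq0$, we get $c_{\rho\rho}^\nu\neq0$.
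\end{proof}

\begin{Corollary}\label{cor:main}
Let $\g$ be of type $A_\ell^{(1)}$, $D_\ell^{(1)}$, $E_6^{(1)}$,
$E_7^{(1)}$, $E_8^{(1)}$ or $G_2^{(1)}$, and let $\nu$ be a dominant
weight. Then $V(\nu)$ occurs in $V(\rho)\otimes V(\rho)$ if and only if
$\nu\le2\rho$.
\end{Corollary}

\begin{proof}
The simple factors of the proper Levi subalgebras are of type $A$, $D$,
$E$ or $G_2$. So Theorem~\ref{thm:finite} applies to them.
\end{proof}

\begin{Remark}
(1) Theorem~\ref{thm:main} itself uses neither a saturation theorem nor a
computer.

(2) In Corollary~\ref{cor:main}, the preprint \cite{OAI} is needed only
for $D_\ell^{(1)}$ with $\ell\ge8$ and for $E_8^{(1)}$. Indeed the
diagrams $D_\ell$ with $\ell\le7$ are subdiagrams of $E_8$, and inherit
the Kostant property from it.

(3) For $F_4^{(1)}$, the only Levi subalgebra not covered by
Theorem~\ref{thm:finite} in this way is the one of type $B_4$.
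\end{Remark}

\section{More general weights in type $A$}

In type $A^{(1)}$ all coefficients of $\delta$ are equal to $1$. This
allows us to treat a much larger family of tensor products. We begin with
the finite dimensional statement.

\begin{Lemma}\label{lem:horn}
Let $\g=\mathfrak{sl}_N$ and $n\ge1$. Suppose that $\lambda-n\rho$ is
dominant, that $\beta$ is a weight of $V(n\rho)$, and that
$\nu=\lambda+\beta$ is dominant. Then $c_{\lambda,n\rho}^\nu\neq0$.
\end{Lemma}

\begin{proof}
We pass to $\operatorname{GL}_N$ and use coordinates. Thus
$\lambda_a-\lambda_{a+1}\ge n$, and $n\rho$ is replaced by $\mu$ with
$\mu_a=n(N-a)$. We have $|\nu|=|\lambda|+|\mu|$. By the theorem of
Klyachko and Knutson-Tao \cite{KT} (see \cite[Theorems~11, 12]{Fu}), it
is enough to check
\[
   \sum_{c\in C}\nu_c\le\sum_{a\in A}\lambda_a+\sum_{b\in B}\mu_b
\]
for all subsets $A,B,C\subset\{1,\dots,N\}$ of the same cardinality $r$
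whose associated partitions have a nonzero Littlewood-Richardson
coefficient. For such subsets, the $s$th smallest element of $A$ is at
most the $s$th smallest element of $C$ for every $s$, and
\[
   \sum_{c\in C}c-\sum_{a\in A}a=\sum_{b\in B}b-\frac{r(r+1)}2 .
\]
Therefore
\[
   \sum_{a\in A}\lambda_a-\sum_{c\in C}\lambda_c
   \ge n\Bigl(\sum_{b\in B}b-\frac{r(r+1)}2\Bigr)
   =\mu_1+\dots+\mu_r-\sum_{b\in B}\mu_b .
\]
As $\beta$ is a weight of $V(\mu)$, we also have
$\sum_{c\in C}\beta_c\le\mu_1+\dots+\mu_r$. These two inequalities give
the required one.
\end{proof}

\begin{Theorem}\label{thm:typeA}
Let $\g$ be of type $A_\ell^{(1)}$ and $n\ge1$. Suppose that
$\lambda-n\rho$ and $\nu$ are dominant. Then $V(\nu)$ occurs in
$V(\lambda)\otimes V(n\rho)$ if and only if $\nu-\lambda$ is a weight of
$V(n\rho)$.
\end{Theorem}

\begin{proof}
The condition is necessary by \eqref{eq:PRV}. Put $\mu=n\rho$, and
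suppose that $\beta=\nu-\lambda$ is a weight of $V(\mu)$. Write
$\beta=w(\mu-\bv)$, where $w$ is in the Weyl group, $\bv\in Q^+$ and
$\mu-\bv$ is dominant. Let $q=v_p$ be the smallest coefficient of $\bv$,
and put $J=I\setminus\{p\}$. Then $\bv-q\delta\in Q^+\cap Q_J$. Hence the
dominant weight $\mu-\bv+q\delta$ is a weight of the finite dimensional
module $V_J(\mu)$.

Let $w_1$ be the element of minimal length in $wW_J$. It maps positive
roots of $\g_J$ to positive roots. Put
\[
   \beta'=w_1^{-1}(\beta+q\delta),\qquad \xi=w_1^{-1}\lambda .
\]
Then $\beta'$ is a weight of $V_J(\mu)$. For $k\in J$ we have
$\langle h_k,\xi\rangle=\langle w_1h_k,\lambda\rangle\ge n$ and
$\langle h_k,\xi+\beta'\rangle=\langle w_1h_k,\nu\rangle\ge0$. By
Lemma~\ref{lem:horn} and \eqref{eq:PRV} for $\g_J$, there is a nonzero
vector $u\in V_J(\mu)$ of weight $\beta'$ with
\[
   e_k^{\langle h_k,\xi\rangle+1}u=0\qquad(k\in J).
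\]

Let $u'\in V(\mu)_{\beta+q\delta}$ be the image of $u$ under a lift of
$w_1$ to an operator on $V(\mu)$. We claim that
$e_l^{\langle h_l,\lambda\rangle+1}u'=0$ for every $l\in I$. Put
$\gamma=w_1^{-1}\alpha_l$.

Suppose that $\gamma$ is a root of $\g_J$. Since $w_1\gamma$ is simple
and $w_1$ maps positive roots of $\g_J$ to positive roots, we have
$\gamma=\alpha_k$ for some $k\in J$. Then
$\langle h_k,\xi\rangle=\langle h_l,\lambda\rangle$, and the claim
follows from the choice of $u$.

Suppose that $\gamma$ is not a root of $\g_J$. Root vectors of positive
roots outside $\g_J$ kill $V_J(\mu)$. Hence $e_lu'=0$ if $\gamma$ is
positive, and $f_lu'=0$ if $\gamma$ is negative. In the latter case $u'$
is a lowest weight vector for the $l$th copy of $\mathfrak{sl}_2$. Its
weight is $\langle h_l,\beta\rangle\ge-\langle h_l,\lambda\rangle$, so
the claim holds again.

By \eqref{eq:PRV} we obtain $c_{\lambda\mu}^{\nu+q\delta}\neq0$. Since
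$\lambda$ and $\mu$ are regular, Lemma~\ref{lem:vir}(2) applies with
$\alpha=\alpha_1$. Hence $c_{\lambda\mu}^\nu\neq0$.
\end{proof}

\section{Examples}

We finally look at what happens outside the untwisted affine types.

\subsection{}
The conjecture cannot be extended to all symmetrizable Kac-Moody Lie
algebras, nor even to all affine ones.

\begin{Proposition}\label{prop:counter}
Suppose $\langle h_k,\alpha_l\rangle\le-4$ for some $k,l\in I$. Then
$\nu=2\rho-3\alpha_k-\alpha_l$ is dominant, and $c_{\rho\rho}^\nu=0$.
\end{Proposition}

\begin{proof}
We have $\langle h_k,\nu\rangle=-4-\langle h_k,\alpha_l\rangle\ge0$ and
$\langle h_l,\nu\rangle=-3\langle h_l,\alpha_k\rangle\ge0$. The other
values are at least $2$. So $\nu$ is dominant.

The weight space $V(\rho)_{\nu-\rho}$ is spanned by the vectors
$f_k^sf_lf_k^{3-s}u_\rho$ with $0\le s\le3$. Those with $s\le1$ vanish,
because $f_k^2u_\rho=0$. Hence this weight space lies in the image of
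$f_k^2$. A vector killed by $e_k^2$ is orthogonal to that image for the
contravariant form, which is nondegenerate on each weight space. So
\eqref{eq:PRV} gives $c_{\rho\rho}^\nu=0$.
\end{proof}

\subsection{}
The bound $-4$ cannot be improved to $-3$, even for indefinite types.

\begin{Theorem}\label{thm:rank2}
Let $\g$ correspond to the graph with two vertices $1$, $2$ joined by $m$
edges. Then $\g$ has the Kostant property if and only if $m\le3$.
\end{Theorem}

\begin{proof}
For $m\le2$ this is Theorem~\ref{thm:finite} and
Corollary~\ref{cor:main}. For $m\ge4$ it is
Proposition~\ref{prop:counter}. Let $m=3$, and let
$\nu=2\rho-b\alpha_1-a\alpha_2$ be dominant. By symmetry we may assume
$a\ge b$. The case $b=0$ takes place in a Levi subalgebra of type $A_1$,
so let $b\ge1$. The dominance of $\nu$ gives
$b\le a\le\lfloor3b/2\rfloor+1$.

Consider sequences $r_1,\dots,r_{b-1}\in\{1,2\}$ with $r_t+r_{t+1}\le3$.
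Their sums take all integer values from $b-1$ to $\lfloor3b/2\rfloor-1$.
So we can choose one whose sum $a'$ satisfies $a-a'\in\{0,1,2\}$.

We next choose nilpotent $3\times3$ matrices $T_1,\dots,T_{b-1}$ such
that $T_t$ has rank $r_t$ and $T_{t+1}T_t=0$. This can be done
inductively. Indeed $\Ima T_t$ is contained in a subspace of dimension
$3-r_{t+1}$, and every line or plane in $\C^3$ is the kernel of a
nilpotent matrix. We put $T_b=0$.

From these matrices we construct a point of
$\La(b\alpha_1+a'\alpha_2,\Lambda_1)$. Let
\[
   V_1=\bigoplus_{t=0}^{b-1}\C x_t,\qquad
   V_2=\bigoplus_{t=1}^{b-1}M_t,\qquad M_t=\Ima T_t\subset\C^3 .
\]
Let $g_1,g_2,g_3$ be the three edges oriented from $1$ to $2$, with
$\epsilon(g_s)=1$. Let $B_{g_s}x_{t-1}\in M_t$ be the $s$th column of
$T_t$; it is $0$ for $t=b$. For $y=(y_1,y_2,y_3)\in M_t$, put
$B_{\overline g_s}y=y_sx_t$. Let $i=0$, and let $j\colon V_1\to W_1=\C$
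be the coefficient of $x_{b-1}$. Then $B$ is nilpotent, and
\[
   \sum_sB_{\overline g_s}B_{g_s}x_{t-1}=(\tr T_t)\,x_t=0,\qquad
   \sum_sB_{g_s}B_{\overline g_s}y=T_{t+1}y=0\quad(y\in M_t).
\]
The common kernel of the maps $B_h$ is $\C x_{b-1}$. It is contained in
every nonzero $B$-invariant graded subspace, and $j$ does not vanish on
it. Hence the triple is stable.

At this point $\tau_2$ is surjective, and $\Ima\tau_1$ is spanned by
$x_1,\dots,x_{b-1}$. By Lemma~\ref{lem:point}, $V(\nu')$ occurs in
$V(\Lambda_1)\otimes V(\Lambda_1)$ for
$\nu'=2\Lambda_1-b\alpha_1-a'\alpha_2$.

Take $J=\{2\}$. We have $\langle h_2,\nu'\rangle=3b-2a'\ge2$, and
\[
   \nu=\nu'+2\Lambda_2-(a-a')\alpha_2,\qquad a-a'\in\{0,1,2\}.
\]
By the Clebsch-Gordan rule, $V_J(\nu)$ occurs in
$V_J(\nu')\otimes V_J(\Lambda_2)\otimes V_J(\Lambda_2)$. Now
Theorem~\ref{thm:levi} gives $c_{\rho\rho}^\nu\neq0$.
\end{proof}

We do not know whether every symmetrizable Kac-Moody Lie algebra whose
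Cartan matrix has all entries $\ge-3$ has the Kostant property.

\end{document}
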